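# Vector fields on complete intersections in Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Hermitian symmetric space of any Picard rank. We prove that a smooth complete intersection in $X$ has no vector fields when its index is less than half its dimension. We then determine exactly the ample linear systems on $X$ in which every smooth member has no vector fields and is GIT stable.

# Part 1. Main Results

## 1. Introduction

We work over $\mathbb C$. Let $D\subset\mathbb P^n$, $n\ge3$, be a smooth hypersurface of degree at least three. Three classical theorems say that $D$ has no continuous symmetry: it has no vector fields (Kodaira–Spencer [KS]), its stabilizer in $\mathrm{PGL}_{n+1}$ is finite (Matsumura–Monsky [MM]), and it is GIT stable (Mumford [MFK]). Benoist [Ben] extended the finiteness statement to complete intersections.

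For other homogeneous varieties, the Matsumura–Monsky problem asks which ample linear systems behave in the same way. Sufficient conditions for simple groups are given in [Tev, §10.1]. In Picard rank one, many linear sections, mostly general ones, have been studied in [PV, DM, BM], and related results on complete intersections appear in [Liu, BFM]. Quedo [Que] studies when automorphisms extend to the ambient variety.

In higher Picard rank we know of no complete answer, even for products of projective spaces. For $\prod\mathbb P^{n_i}$ and multidegree $(d_i)$, Bunnett and Namanya [BN] recently proved, over any field, that there are no vector fields if all $n_i,d_i\ge2$. They also treat most cases with two factors, $n_1<n_2$ and $d_2\ge2$. The remaining difficulty lies with factors of degree one. There, special smooth divisors can have infinite automorphism group although the general one does not, as happens for tensors of boundary format [AO].

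We settle the problem for all compact Hermitian symmetric spaces. The answer is governed by one numerical condition on a subvariety $Z$ of dimension $m$, polarized by $L$:

$$2K_Z+mL\ \text{ is ample.}\tag{$\star$}$$

If $-K_Z$ is a multiple of $L$, this says that the multiple is less than $m/2$. To state our results we fix some terminology.

**Definition 1.1.** A *Hermitian symmetric space* is a finite product $X$ of irreducible ones. These are the projective spaces $\mathbb P^r$, the quadrics $Q^r$ with $r\ge3$, the Grassmannians, the Lagrangian Grassmannians, the spinor varieties $S_k$ of $\mathrm{Spin}_{2k}$, and the varieties $E_6/P_1$ and $E_7/P_7$. An irreducible $X$ has Picard group generated by an ample $\mathcal O(1)$, and its *index* $\iota$ is defined by $-K_X=\mathcal O(\iota)$.

Let $G$ be the simply connected cover of $\mathrm{Aut}^0(X)$. A divisor is *stable* if its equation has closed $G$-orbit and finite stabilizer.

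**Theorem 1.2.** *Let $X$ be a Hermitian symmetric space, and let $Z\subset X$ be a smooth complete intersection of dimension $m\ge2$ of ample divisors $D_1,\dots,D_c$. Let $L$ be an ample line bundle such that every $D_t-L$ is nef. If $2(K_X+\sum D_t)+mL$ is ample on $X$, then $H^0(Z,T_Z)=0$.*

For hypersurfaces we obtain a complete classification.

**Theorem 1.3.** *Let $X$ be a Hermitian symmetric space of dimension $n\ge3$, and let $L$ be ample. The following are equivalent.*

1. *Some smooth $D\in|L|$ has a nonzero vector field.*
2. *Some smooth $D\in|L|$ is preserved by a positive-dimensional subgroup of $G$.*
3. *Some smooth $D\in|L|$ is not stable.*
4. *The pair $(X,L)$ is one of the following:*
   - $(\mathbb P^n,\mathcal O(2))$;
   - $(\mathbb P^r\times\mathbb P^r\times\mathbb P^1,\mathcal O(1,1,d))$ *with $r,d\ge1$;*
   - $(X_1\times Y,\mathcal O(1)\boxtimes L_Y)$, *where $X_1$ is in Table 1 and $(Y,L_Y)$ is any polarized Hermitian symmetric space, possibly a point, with $\dim Y\le\kappa(X_1)$.*

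| $X_1$ | $\dim X_1$ | $\iota$ | $2\iota-\dim X_1-1$ | $\kappa(X_1)$ |
|---|---|---|---|---|
| $\mathbb P^r$ | $r$ | $r+1$ | $r+1$ | $r$ |
| $Q^r$, $r\ge3$ | $r$ | $r$ | $r-1$ | $r-1$ |
| $\mathrm{Gr}(2,2r)$, $r\ge3$ | $4r-4$ | $2r$ | $3$ | $3$ |
| $\mathrm{Gr}(2,2r+1)$, $r\ge2$ | $4r-2$ | $2r+1$ | $3$ | $2$ |
| $\mathrm{Gr}(3,N)$, $N=6,7,8$ | $3N-9$ | $N$ | $8-N$ | $8-N$ |
| $\mathrm{LG}(3,6)$ | $6$ | $4$ | $1$ | $1$ |
| $S_5$ | $10$ | $8$ | $5$ | $4$ |
| $S_6$ | $15$ | $10$ | $4$ | $4$ |
| $S_7$ | $21$ | $12$ | $2$ | $2$ |
| $E_6/P_1$ | $16$ | $12$ | $7$ | $5$ |
| $E_7/P_7$ | $27$ | $18$ | $8$ | $6$ |

*Table 1. The irreducible Hermitian symmetric spaces with $2\iota>\dim X_1$.*

**Corollary 1.4.** *Consider hypersurfaces of positive multidegree $(d_i)$ in $\prod\mathbb P^{n_i}$, where $\sum n_i\ge3$. Every smooth one is stable and has no vector fields, except in exactly the following cases:*

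- *quadrics in a single projective space;*
- *$d_i=1$ and $n_i\ge\sum_{j\ne i}n_j$ for some $i$;*
- *multidegree $(1,1,d)$ in $\mathbb P^r\times\mathbb P^r\times\mathbb P^1$.*

**Remark 1.5.** The main tool is a vanishing theorem (Proposition 3.1). If $X$ is irreducible of dimension $n$ and $l>0$, then
$$H^q(X,\Omega^p(l))\ne0\quad\Longrightarrow\quad p-q\le ln/\iota .$$
Snow [Sn1] described these groups type by type. From that description, Biswas, Chaput and Mourougane [BCM, Theorem D] deduced $p\le(l+q)n/\iota$ for $X\ne\mathbb P^n$. Our inequality is stronger when $q>0$ and $X$ is neither a projective space nor a quadric. Its proof is the same for all types.

### 1.1. Questions and examples

**Remark 1.6 (Sharpness).** Ampleness in $(\star)$ cannot be weakened to nefness. This is shown in every dimension by quadrics, with $L=\mathcal O(2)$. In higher Picard rank it is shown by the divisors in $Q^r\times Y$, $\dim Y=r-1$, constructed in §6.

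**Remark 1.7 (The ambient space matters).** Let $X=\mathbb P(\mathcal O(1)\oplus\mathcal O(d))$ over $\mathbb P^m$, with $d\ge m\ge3$. Let $L$ be the ample tautological bundle and $H$ the pullback of $\mathcal O(1)$. If $g(x_1,\dots,x_m)$ is a smooth form of degree $d$, then the blow-up $D$ of $\mathbb P^m$ along $\{x_0=g=0\}$ is a smooth member of $|L|$. The class $2K_D+mL=(m-2)L+2(d-m)H$ is ample, yet $x_0\,\partial/\partial x_0$ lifts to $D$. So Theorem 1.2 fails for general $X$.

Our proof uses the complete reducibility of $\Omega^p_X$, and it does not decide the following.

**Question 1.8.** Does Theorem 1.2 hold for every rational homogeneous variety?

## 2. Outline of the proofs of the main theorems

### 2.1. Theorem 1.2

As in the method of Kodaira and Spencer (see also [BN]), a vector field on $Z$ yields a nonzero group $H^a(X,\Lambda^bT_X\otimes M^{-1})$. Our vanishing theorem bounds $a+b$ from below, and these bounds add over the factors of $X$. Under $(\star)$ only one borderline family of classes survives. We rule it out with the hard Lefschetz theorem.

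### 2.2. Theorem 1.3: existence

We choose a one-parameter subgroup and show that one of its eigenvectors defines a smooth divisor. Smoothness only has to be checked at the fixed points.

### 2.3. Theorem 1.3: nonexistence

Theorem 1.2 leaves only the five rows of Table 1 whose last two entries differ. For these we view $D$ as a family of hyperplane sections of $X_1$ over $Y$. The locus of singular fibers is preserved by the symmetries of $D$, and we show that it admits none. The group then acts on $X_1$ alone, where we reach a contradiction.

# Part 2. Complete intersections: proof of Theorem 1.2

We prove the vanishing theorem in §3 and apply it in §4.

## 3. A vanishing theorem

In this section $X=G/P$ is irreducible, of dimension $n$ and index $\iota$. Normalize the invariant form so that long roots have squared length $2$. Let $\varpi$ be the fundamental weight of $\mathcal O(1)$ and $\rho$ the half-sum of the positive roots. Every positive root $\alpha$ has $(\alpha,\varpi)\in\{0,1\}$. The set $\Phi$ of those with $(\alpha,\varpi)=1$ has $n$ elements, and their sum is $\iota\varpi$. Hence
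$$|\varpi|^2=n/\iota,\qquad(\rho,\varpi)=n/2 .$$

By Kostant [Kos], $\Omega^p$ is the sum of the irreducible homogeneous bundles with highest weights $y-\rho$. Here $y$ runs over the Weyl conjugates of $\rho$ that are negative on exactly $p$ positive roots, all of them in $\Phi$. By Bott [Bot], $H^q(\Omega^p(l))\ne0$ if and only if, for one such $y$, the weight $x=y+l\varpi$ is regular and negative on exactly $q$ roots of $\Phi$.

**Proposition 3.1.** *Let $k\ge1$, and suppose that $H^a(X,\Lambda^bT_X(-k))\ne0$.*

1. *If $k<\iota$, then $a+b\ge kn/\iota$, with equality only if $a=b$. Moreover $a+b\ge k$.*
2. *If $k\ge\iota$, then $a+b\ge n$. If $k>\iota$, then also $a\ge b$.*

*Proof.* We have $\Lambda^bT_X(-k)=\Omega^p(l)$ with $p=n-b$ and $l=\iota-k$. Take $y$ and $x=y+l\varpi$ as above, with $q=a$.

If $l\le0$, every root of $\Phi$ negative on $y$ is negative on $x$, so $a\ge n-b$. If $l<0$, the Akizuki–Nakano theorem gives $a\ge b$. This proves (2).

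Now let $l>0$. Let $A\subset\Phi$ be the set of roots that are negative on $y$ and positive on $x$, and let $\sigma$ be their sum. Then $|A|=p-a$, and the half-sum of the roots positive on $x$ is $y+\sigma$. Since $x$ is regular and integral, the weight
$$\xi=x-(y+\sigma)=l\varpi-\sigma$$
is dominant for the chamber containing $x$. The roots of $A$ are positive for this chamber, so $(\xi,\sigma)\ge0$. Therefore
$$l(\xi,\varpi)=(\xi,\xi+\sigma)\ge|\xi|^2 .$$
On the other hand,
$$(\xi,\varpi)=ln/\iota-(p-a)=a+b-kn/\iota .$$
Thus $a+b\ge kn/\iota$, and equality forces $\xi=0$.

If $\xi=0$, then $|x|=|\rho|=|y|$, so $2(y,\varpi)+ln/\iota=0$. Since $(y,\varpi)=n/2-p=b-n/2$, this gives $b=kn/2\iota$, and hence $a=b$.

Finally, $\iota\le n+1$ gives $kn/\iota\ge k-k/\iota>k-1$. So $a+b\ge k$. $\square$

**Remark 3.2.** For $p=1$, the only root of $\Phi$ negative on $y$ is simple, and it pairs with $y$ to $-1$. Hence $H^1(X,\Omega^1(l))=0$ for $l>0$.

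## 4. Vector fields on complete intersections

Keep the hypotheses of Theorem 1.2, and let $n=m+c$. Write $X=\prod X_i$, with $X_i$ irreducible of dimension $n_i$ and index $\iota_i$. Let $\ell_i$ be the degree of $L$ on $X_i$. Let $\varepsilon_i\ge0$ be the degree of $\sum_t(D_t-L)$ on $X_i$. The ampleness hypothesis reads
$$\tau_i:=\frac{\iota_i-\varepsilon_i}{\ell_i}<\frac{n+c}{2}\quad\text{for all }i.\tag{4.1}$$

For $\gamma\in\mathbb N^c$ and $I\subset\{1,\dots,c\}$, put
$$N_\gamma=K_X+\sum_t(1+\gamma_t)D_t,\qquad D_I=\sum_{t\in I}D_t .$$

**Lemma 4.1.** *Let $j=|\gamma|\le m-1$ and $u=|I|$. If $H^{j+u}\big(X,\Omega_X^{m-1-j}(-N_\gamma-D_I)\big)\ne0$, then $u=0$, $2j=m-1$, and $N_\gamma$ is nef.*

*Proof.* The group is $H^a(X,\Lambda^bT_X(-M))$, where
$$a=j+u,\qquad b=c+1+j,\qquad M=N_\gamma+D_I-K_X .$$
Put $k=c+j+u$. Then $b>a$ and $a+b=2k-(c-1)-u$. The degree $k_i$ of $M$ on $X_i$ satisfies $k_i\ge k\ell_i+\varepsilon_i$. By the Künneth formula we can write $a=\sum a_i$ and $b=\sum b_i$, with $H^{a_i}(X_i,\Lambda^{b_i}T_{X_i}(-k_i))\ne0$ for every $i$.

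Suppose first that $k_i<\iota_i$ for some $i$, and put $h=(n+c-1)/2$. For each such $i$ we have $k<\tau_i$, and Proposition 3.1(1) gives
$$k\ell_i\le k_i\le a_i+b_i\le2k .$$
So $\ell_i\le2$ and $2\tau_i$ is an integer. By (4.1), $k<\tau_i\le h$. Therefore
$$a_i+b_i\ \ge\ n_i\frac{k_i}{\iota_i}\ \ge\ n_i\frac{k\ell_i+\varepsilon_i}{\tau_i\ell_i+\varepsilon_i}\ \ge\ \frac{n_ik}{h}.$$
For the other indices, Proposition 3.1(2) gives $a_i+b_i\ge n_i>n_ik/h$. Summing over $i$, we get
$$2k-(c-1)-u\ \ge\ \frac{nk}h\ =\ 2k-(c-1)\frac kh .$$
Since $k<h$, this forces $u=0$ and $c=1$, with equality in every estimate above. Then $k_i<\iota_i$ and $a_i=b_i$ for all $i$, by Proposition 3.1(1). This contradicts $b>a$.

Hence $k_i\ge\iota_i$ for all $i$. So $K_X+M$ is nef, and $a+b\ge n$. Some $i$ has $b_i>a_i$, and Proposition 3.1(2) shows that $k_i=\iota_i$ for this $i$. Then $k\le\tau_i$, so $2k\le n+c-1$ by (4.1). It follows that $n\le a+b\le n-u$. Thus $u=0$ and $2j+c+1=n$. $\square$

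**Lemma 4.2.** *Let $N$ be nef, let $H$ be ample, and let $2j<n$. Then cup product with $c_1(H)$ is injective on $H^j(X,\Omega^j_X(-N))$.*

*Proof.* Write $X=X'\times X''$, with $N$ trivial on $X'$ and ample on $X''$. Since $H^{p,q}(X')=0$ for $p\ne q$, the group is
$$\bigoplus_rH^{r,r}(X')\otimes H^{j-r}(X'',\Omega^{j-r}(-N)).$$
By Akizuki–Nakano, a nonzero summand has $2(j-r)\ge\dim X''$, and hence $2r<\dim X'$.

Let $v\ne0$, and let $v_r$ be its nonzero component with $r$ largest. The component of $c_1(H)\cup v$ with index $r+1$ is $c_1(H|_{X'})\cup v_r$. It is nonzero by hard Lefschetz on $X'$. $\square$

*Proof of Theorem 1.2.* We have $T_Z=\Omega_Z^{m-1}(-K_Z)$. The conormal sequence gives a resolution
$$0\to C_{m-1}\to\dots\to C_0\to T_Z\to0,\qquad C_j=\bigoplus_{|\gamma|=j}\Omega_X^{m-1-j}(-N_\gamma)|_Z .$$
If $s_t$ is the equation of $D_t$, the differential sends the summand $\gamma$ to the summand $\gamma-e_t$ by $\gamma_t\,ds_t\wedge(\cdot)$. It suffices to show, for each $j$, that $H^j(Z,C_j)$ vanishes or injects into $H^j(Z,C_{j-1})$.

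By Lemma 4.1 and the Koszul resolution of $\mathcal O_Z$, every class in $H^j(Z,C_j)$ is the restriction of a tuple $(v_\gamma)$ with
$$v_\gamma\in H^j\big(X,\Omega_X^{m-1-j}(-N_\gamma)\big).$$
Moreover, $v_\gamma=0$ unless $2j=m-1$ and $N_\gamma$ is nef. So we may assume $2j=m-1$, and then $j\ge1$ because $m\ge2$.

Suppose that the class maps to zero in $H^j(Z,C_{j-1})$ and that some $v_\gamma\ne0$. Choose $t$ with $\gamma_t>0$, and put $\beta=\gamma-e_t$. The $\beta$-component of the image gives
$$\sum_{t'}(\beta_{t'}+1)\,ds_{t'}\wedge v_{\beta+e_{t'}}|_Z=0\quad\text{in }H^j(Z,F(D_t)|_Z),\tag{4.2}$$
where $F=\Omega_X^{j+1}(-N_\gamma)$.

Let $Z'=\bigcap_{t'\ne t}D_{t'}$. This is a possibly singular complete intersection, equal to $X$ if $c=1$. Apply to (4.2) the connecting map of
$$0\to F|_{Z'}\to F(D_t)|_{Z'}\to F(D_t)|_Z\to0 .$$
For $t'\ne t$, the form $ds_{t'}$ is defined on $Z'$, so the corresponding term maps to zero. The coboundary of $ds_t$ is $c_1(D_t)$, up to a nonzero constant. Hence $c_1(D_t)\cup v_\gamma\in H^{j+1}(X,F)$ restricts to zero on $Z'$.

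For $1\le|I|=u\le c-1$, Akizuki–Nakano gives $H^{j+u}(X,F(-D_I))=0$. Indeed, $N_\gamma+D_I$ is ample and $2j+1+u<n$. By the Koszul resolution of $\mathcal O_{Z'}$, the restriction $H^{j+1}(X,F)\to H^{j+1}(Z',F|_{Z'})$ is therefore injective. So $c_1(D_t)\cup v_\gamma=0$, which contradicts Lemma 4.2. $\square$

# Part 3. Hypersurfaces: proof of Theorem 1.3

In §5 we collect smoothness criteria. In §6 we construct the divisors that prove (4)$\Rightarrow$(2). In §7 we treat the cases left by Theorem 1.2 and finish the proof.

## 5. Basic facts about smooth divisors

Let $X=X_1\times Y$, with $X_1=G_1/P_1$ irreducible, and let $L=\mathcal O(1)\boxtimes L_Y$. Put $V=H^0(X_1,\mathcal O(1))$. An equation $s$ of $D\in|L|$ is the same as a section $f$ of $V\otimes L_Y$ on $Y$. Locally we regard $f$ as a map to $V$.

For $v\in V$, let $\mathrm{Sing}(v)\subset X_1\subset\mathbb P(V^*)$ be the locus where $v$ vanishes to order at least two. Let $\Sigma\subset V$ be the cone of those $v$ with $\mathrm{Sing}(v)\ne\varnothing$.

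**Lemma 5.1.** *Let $y\in Y$.*

1. *If $f(y)\notin\Sigma$, then $D$ is smooth over $y$.*
2. *If $f(y)$ is a smooth point of $\Sigma$, then $D$ is smooth over $y$ if and only if $f$ is transverse to $\Sigma$ at $y$.*
3. *If $\dim\mathrm{Sing}(f(y))\ge\dim Y$, then $D$ is singular.*

*Proof.* The divisor $D$ is singular at $(x,y)$ exactly when $x\in\mathrm{Sing}(f(y))$ and $x$ annihilates the image of $df_y$. This gives (1) and (3). For (2), use biduality: at a smooth point $v$ of $\Sigma$, the locus $\mathrm{Sing}(v)$ is the projectivized conormal space of $\Sigma$. $\square$

The next lemma is Mumford's discriminant argument [MFK].

**Lemma 5.2.** *Suppose that $(X,L)$ is not listed in Theorem 1.3(4), and that some smooth member of $|L|$ is not stable. Then some smooth member has an equation fixed by a nontrivial one-parameter subgroup of $G$.*

*Proof.* We use the classification of dual defective flag varieties ([KM, Sn2], together with the product theorem of [GKZ]). It says that the singular sections of $L$ form a hypersurface, unless $(X,L)=(X_1\times Y,\mathcal O(1)\boxtimes L_Y)$ with $X_1=\mathbb P^r$, $\mathrm{Gr}(2,2r+1)$ or $S_5$, and with $\dim Y<r$, $2$ or $4$ respectively. All these pairs are listed in (4).

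So the singular sections are the zeros of a $G$-invariant polynomial. If $s$ is smooth and not stable, the closed orbit in $\overline{Gs}$ therefore consists of smooth sections. Its stabilizer has positive dimension, and it is reductive by Matsushima's criterion. Hence it contains a one-parameter subgroup. $\square$

We also recall the standard models of the two exceptional spaces; see [LM]. Let $J$ be the $27$-dimensional representation of $E_6$, with cubic invariant $\det$ and gradient $A\mapsto A^\#\in J^*$.

- For $E_6/P_1$, we have $V=J$, and $\Sigma$ is defined by $\Delta=\det$.
- For $E_7/P_7$, we have $V=\mathbb C\oplus J\oplus J^*\oplus\mathbb C$, and $\Sigma$ is defined by
$$\Delta(a,A,B,b)=(ab-\langle A,B\rangle)^2+4\big(a\det B+b\det A-\langle A^\#,B^\#\rangle\big).$$
A unipotent subgroup $\exp(J)\subset E_7$ acts with $\exp(A)(a,0,B,0)=(a,aA,B+aA^\#,*)$.

The singular locus $R$ of $\Sigma$ is irreducible, of dimension $17$ and $45$ respectively. In the first case $R=\{A^\#=0\}$ is the cone over the closed orbit in $\mathbb P(J)$.

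The sections singular at a given point of $X_1$ form a space of dimension $10$, respectively $28$. This space meets $R$ in an irreducible hypersurface: a quadric cone, respectively $\{(a,A,0,0):\det A=0\}$. Counting dimensions in the incidence variety, we find for all $v\in R$ that
$$\dim\mathrm{Sing}(v)\ge16+9-17=8,\qquad\text{respectively}\qquad\dim\mathrm{Sing}(v)\ge27+27-45=9 .\tag{5.1}$$

## 6. Constructing divisors with infinite stabilizer

We use repeatedly that a nonempty closed $\mathbb G_m$-invariant subset of a projective variety contains a fixed point.

### 6.1. The two special families

A smooth quadric has infinite stabilizer. On $\mathbb P^r\times\mathbb P^r\times\mathbb P^1$, take $s=\sum_{j=0}^rx_jy_jg_j$, where the $g_j$ are binary forms of degree $d$ whose product has simple roots. At a singular point we would have $x_jg_j=y_jg_j=0$ for all $j$. Then exactly one $g_j$ vanishes, and $x$ and $y$ are both the $j$-th coordinate point. But there $ds=dg_j\ne0$. So $s$ is smooth, and it is fixed by an $r$-dimensional torus.

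### 6.2. The cases $\mathbb P^r$, $\mathrm{Gr}(2,2r+1)$ and $S_5$

**Lemma 6.1.** *Let $e=\dim Y$. There are sections $f_0,\dots,f_e$ of $L_Y$ without common zero that are eigenvectors of a one-parameter subgroup, with weights in a nonconstant arithmetic progression.*

*Proof.* The torus-fixed points $y$ of $Y$ correspond to minimal coset representatives $w$, whose lengths range from $0$ to $e$. Let $p_y$ be the extremal weight section of $L_Y$ that is nonzero at $y$ and vanishes at the other fixed points.

On an irreducible factor, $(\varpi-w\varpi,\rho)$ is the length of $w$, because $\rho-w^{-1}\rho$ is a sum of that many roots of $\Phi$. Let $\ell_i$ be the degree of $L_Y$ on the $i$-th factor, and let $\nu$ be a one-parameter subgroup proportional to $\sum\rho_i/\ell_i$. Then the $\nu$-weight of $p_y$ is an affine function of the length of $y$.

Let $f_j$ be the sum of the $p_y$ with $y$ of length $j$. The common zero locus of the $f_j$ is $\nu$-invariant and contains no fixed point, so it is empty. $\square$

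In each of the three cases, $V\smallsetminus\Sigma$ contains eigenvectors $v_0,\dots,v_\kappa$ of a one-parameter subgroup of $G_1$, where $\kappa=\kappa(X_1)$, with weights in a nonconstant arithmetic progression.

- For $\mathbb P^r$, take the coordinates.
- For $\mathrm{Gr}(2,2r+1)$, take the forms $\sum_{i<j,\ i+j=k}e_i\wedge e_j$ for $k=2r+1,\,2r+2,\,2r+3$. Each has rank $2r$.
- For $S_5$, the cone $\Sigma$ consists of the pure spinors. The eigenspaces of $\rho$ on $V$ have dimensions $1,1,1,2,2,2,2,2,1,1,1$. In each two-dimensional one, take the sum of the two weight vectors. It is not pure, because the two weights do not differ by a root.

The fixed points in the projectivized span of the $v_j$ are the $[v_j]$, so the span meets $\Sigma$ only in $0$. If $e\le\kappa$, then $s=\sum_{j=0}^ev_j\otimes f_j$ is smooth by Lemma 5.1(1). It is an eigenvector of a suitable combination of the two one-parameter subgroups.

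### 6.3. The other classical cases

Let $\mu$ be a nontrivial one-parameter subgroup of $G_1$, and let $F$ be a component of its fixed locus in $X_1$. The *weight* of $F$ is the weight of $\mu$ on $\mathcal O(-1)|_F$. Let $z(F)$ be the dimension of the $\mu$-fixed part of the affine tangent space $\widehat T_xX_1\subset V^*$, for $x\in F$.

**Lemma 6.2.** *Suppose that $z(F)>\dim F+\dim Y$ for every $F$ of nonzero weight. Then a general $s\in V^\mu\otimes H^0(Y,L_Y)$ is smooth.*

*Proof.* It suffices to check smoothness on each $F\times Y$. If $F$ has weight zero, our linear system has no base points on $F\times Y$, and Bertini's theorem applies. Otherwise, a singularity at $(x,y)$ forces $f(y)$ to vanish on $(\widehat T_xX_1)^\mu$. This imposes $z(F)$ independent linear conditions on $s$, which is more than $\dim(F\times Y)$. $\square$

We apply the lemma to the subgroups in Table 2. Each is conjugate to its inverse, so we list only the components of positive weight. For $S_6$, the positive eigenspace is chosen in the family of maximal isotropic subspaces opposite to $S_6$.

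The entries are read off from the tangent space at a fixed subspace $U$. This is $\mathrm{Hom}(U,\mathbb C^N/U)$ for Grassmannians, $\mathrm{Sym}^2U^*$ for $\mathrm{LG}(3,6)$, and $\Lambda^2U^*$ for spinor varieties.

| $X_1$ | weights of $\mu$ on the defining representation | $F$ | $z(F)$ |
|---|---|---|---|
| $Q^r$ | $(1,0^r,-1)$ | point | $r$ |
| $\mathrm{Gr}(2,2r)$ | $(1^r,(-1)^r)$ | $\mathrm{Gr}(2,r)$ | $2r$ |
| $\mathrm{Gr}(3,N)$ | $(1^2,0^{N-4},(-1)^2)$ | $\mathbb P^{N-5}$ | $4$ |
| | | $\mathbb P^1$ | $2N-8$ |
| | | $\mathbb P^1\times\mathrm{Gr}(2,N-4)$ | $N-2$ |
| $\mathrm{LG}(3,6)$ | $(1^2,0^2,(-1)^2)$ | $\mathbb P^1$ | $3$ |
| $S_6$ | $(1^6,(-1)^6)$ | $\mathbb P^5$ | $10$ |
| $S_7$ | $(1^4,0^6,(-1)^4)$ | $\mathbb P^3$ | $6$ |
| | | $\mathbb P^3\times\mathbb P^3$ | $9$ |

*Table 2. Fixed components of positive weight.*

In every row $z(F)-\dim F>\kappa(X_1)$, as required.

### 6.4. The exceptional cases

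Let $\mu$ be a coroot of $E_6\subset E_7$. For $E_6/P_1$, we have $V^\mu=\Lambda^2\mathbb C^6$, and $\Delta$ restricts to the Pfaffian. For $E_7/P_7$, the space $V^\mu$ is a half-spin representation of $\mathrm{Spin}_{12}$, and $\Delta$ restricts to its invariant quartic. These two hypersurfaces are singular in codimension $6$ and $7$ in $V^\mu$ [LM].

So if $\dim Y\le5$, respectively $\dim Y\le6$, then $\Delta\circ f$ defines a smooth divisor for a general section $f$ of $V^\mu\otimes L_Y$. By Lemma 5.1, $D$ is smooth. This completes the proof of (4)$\Rightarrow$(2).

## 7. Remaining cases

### 7.1. The cases $\mathbb P^r$, $\mathrm{Gr}(2,2r+1)$ and $S_5$

**Lemma 7.1.** *Let $e=\dim Y\ge2$, and suppose that $H^j(Y,T_Y\otimes L_Y^{-k})\ne0$ with $j<\min(k,e)$. Then $(Y,L_Y)$ is $(\mathbb P^e,\mathcal O(1))$, $(Q^e,\mathcal O(1))$ or $(\mathbb P^{e-1}\times\mathbb P^1,\mathcal O(1,d))$. Moreover, $k=j+1$ or $(j,k)=(e-1,e+1)$.*

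*Proof.* By the Künneth formula and Kodaira vanishing, $Y=Y_1\times Y'$ with $Y_1$ irreducible and $H^a(Y_1,T_{Y_1}(-k\ell))\ne0$. Here $\ell$ is the degree of $L_Y$ on $Y_1$, and $a=j-\dim Y'$. Let $\iota$ be the index of $Y_1$. Recall that $\iota\ge\dim Y_1$ only for projective spaces and quadrics.

Suppose $k\ell<\iota$. Proposition 3.1(1) gives
$$a+1\ge k\ell\ge k\ge a+1+\dim Y' .$$
So $Y=Y_1$, $\ell=1$ and $k=a+1=j+1$. The same proposition then gives $k\ge ke/\iota$, that is, $\iota\ge e$.

Suppose $k\ell\ge\iota$. Proposition 3.1(2) gives $a\ge\dim Y_1-1$. Hence $j=e-1$ and $a=\dim Y_1-1$. By Serre duality and Remark 3.2, $k\ell=\iota$. Thus
$$e\ell\le k\ell=\iota\le\dim Y_1+1 .$$
As $e\ge2$, we get $\ell=1$. Then either $Y=Y_1$ and $k=\iota\in\{e,e+1\}$, or $Y=\mathbb P^{e-1}\times\mathbb P^1$ and $k=e$. $\square$

**Proposition 7.2.** *Let $X_1$ be $\mathbb P^r$, $\mathrm{Gr}(2,2r+1)$ or $S_5$, and let $e=\dim Y=\kappa(X_1)+1$. If a smooth $D\in|L|$ has positive-dimensional stabilizer, then $(X,L)$ is listed in Theorem 1.3(4).*

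*Proof.* The cone $\Sigma$ is $\{0\}$, the skew forms of corank at least $3$, or the pure spinors. In each case it is Cohen–Macaulay of codimension $e$. Its ideal has a minimal free resolution whose $j$-th term is generated in a single degree $k_j$, where $(k_0,\dots,k_{e-1})$ is
$$(1,2,\dots,r+1),\qquad(r,\,r+1,\,2r+1),\qquad(2,3,5,6,8)$$
respectively. These are the Koszul complex, the Pfaffian complex [BE], and the resolution of the spinor tenfold [RS]. The space $U$ of generators of the ideal is a nontrivial representation of $G_1$.

At a singular point $v$ of $\Sigma$ we have $\dim\mathrm{Sing}(v)\ge e$. Indeed, $\mathrm{Sing}(v)$ contains $\mathrm{Gr}(2,5)$ in the second case, and it is all of $S_5$ in the third. By Lemma 5.1, $f$ therefore avoids the singular points of $\Sigma$ and is transverse to $\Sigma$. So $\Gamma=f^{-1}(\Sigma)$ is finite and reduced. Since it has the expected codimension, the resolution pulls back to an exact sequence
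$$0\to F_{e-1}\to\dots\to F_0\to\mathcal I_\Gamma\to0,\tag{7.1}$$
where $F_j$ is a sum of copies of $L_Y^{-k_j}$ and $F_0=U\otimes L_Y^{-k_0}$.

Let $(\xi,\eta)\in\mathrm{Lie}(G_1)\oplus H^0(Y,T_Y)$ be a nonzero element preserving $D$. Then $\eta$ preserves $\Gamma$, so it vanishes on $\Gamma$.

Suppose that $\eta=0$. Then $\xi s$ is a multiple of $s$. By (7.1) and Kodaira vanishing, the map $U\to H^0(Y,L_Y^{k_0})$, $u\mapsto u\circ f$, is injective. Hence $\xi$ acts on $U$ by a scalar, and so $\xi=0$. This is a contradiction.

Thus $H^0(Y,T_Y\otimes\mathcal I_\Gamma)\ne0$. By (7.1), $H^j(Y,T_Y\otimes L_Y^{-k_j})\ne0$ for some $j<e$. For $\mathrm{Gr}(2,2r+1)$ and $S_5$ we have $k_j\ge j+2$ for all $j$ and $k_{e-1}>e+1$, which Lemma 7.1 excludes.

For $\mathbb P^r$, the lemma shows that $X$ is $\mathbb P^r\times\mathbb P^{r+1}$ or $\mathbb P^r\times Q^{r+1}$ with $L=\mathcal O(1,1)$, or $\mathbb P^r\times\mathbb P^r\times\mathbb P^1$ with $L=\mathcal O(1,1,d)$. All of these are listed in (4). $\square$

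### 7.2. The exceptional cases

**Lemma 7.3.** *Let $\mu$ be a nontrivial one-parameter subgroup of $G_1$. Then $R\cap V^\mu$ has codimension at most $6$ in $V^\mu$ if $X_1=E_6/P_1$, and at most $7$ if $X_1=E_7/P_7$.*

*Proof.* We may assume that $\mu$ lies in the maximal torus and that $V^\mu\ne0$. All weights of $V$ are Weyl conjugate and have multiplicity one.

Consider $E_6$ first. A weight vector of weight $\nu$ is a smooth point of $R$. The normal space there has ten weights, forming the five pairs $\nu',\nu''$ with $\nu+\nu'+\nu''=0$. If $\mu$ kills $\nu$, then the codimension of $R\cap V^\mu$ at this point is the number of normal weights killed by $\mu$.

If that number is zero, we are done. Otherwise $\mu$ kills a whole triple $\nu,\nu',\nu''$. It then lies in the subgroup $\mathrm{Spin}_8$ fixing the three weight vectors. At each member of the triple, the normal weights are the other two members and the weights of an $8$-dimensional representation of $\mathrm{Spin}_8$. All three such representations occur in this way.

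A nonzero cocharacter kills at most four weights in one of the three. Indeed, if it kills six weights of the vector representation, it is conjugate to a multiple of $(1,0,0,0)$, and then it kills no spin weight. So the codimension is at most $2+4=6$. The same argument applies to $J^*$.

Now consider $E_7$. After conjugation, $\mu$ fixes $(1,0,0,0)$, so it lies in $E_6$. Then $\dim V^\mu=2+2\dim J^\mu$. The formula for $\Delta$ shows that $(a,0,B,0)\in R$ whenever $B^\#=0$. Take $a\ne0$ and $B\in(J^*)^\mu$ with $B^\#=0$, and apply $\exp(A)$ with $A\in J^\mu$. The resulting point of $R\cap V^\mu$ determines $a$, $A$ and $B$. By the first case, such points form a set of dimension at least $1+2\dim J^\mu-6$. $\square$

**Proposition 7.4.** *Let $X_1=E_6/P_1$ with $\dim Y\in\{6,7\}$, or $X_1=E_7/P_7$ with $\dim Y\in\{7,8\}$. Then every smooth $D\in|L|$ is stable.*

*Proof.* These pairs are not listed in (4). If the claim fails, Lemma 5.2 gives a smooth $s$ fixed by a nontrivial one-parameter subgroup $(\mu,\nu)$, where $\mu$ acts on $X_1$ and $\nu$ acts on $Y$.

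By (5.1) and Lemma 5.1, $f$ avoids $R$ and is transverse to $\Sigma$. So $\Delta\circ f$ defines a smooth $\nu$-invariant divisor $D'\in|kL_Y|$, where $k=3$ or $4$. Put $e=\dim Y$. Every factor of $Y$ has index at most $e+1$, so $2K_Y+(e+1)kL_Y$ is ample. By Theorem 1.2, $D'$ has no vector fields. The vector field generating $\nu$ is therefore a section of $T_Y(-D')$.

By Wahl's theorem [Wah], on a manifold of dimension at least two, $H^0(T\otimes H^{-1})=0$ for $H$ ample, except for $(\mathbb P^e,\mathcal O(1))$. Hence $\nu$ is trivial.

So $\mu$ is nontrivial, and $f$ defines a finite morphism $Y\to\mathbb P(V^\mu)$. Its image has dimension $e$ and misses $\mathbb P(R\cap V^\mu)$. Thus $R\cap V^\mu$ has codimension greater than $e$ in $V^\mu$. This contradicts Lemma 7.3. $\square$

### 7.3. End of the proof

*Proof of Theorem 1.3.* We proved (4)$\Rightarrow$(2) in §6.

Assume (2). The equation of $D$ then has infinite stabilizer, or its orbit closure contains $0$. This gives (3). By Wahl's theorem, a nonzero vector field on $X$ tangent to $D$ has nonzero restriction to $D$, unless $D$ is a hyperplane in $\mathbb P^n$. In either case (1) holds.

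If (3) holds, then either (4) holds or Lemma 5.2 applies. In both cases (2) follows.

It remains to prove (1)$\Rightarrow$(4). Suppose that $D$ has a nonzero vector field and that (4) fails. By Theorem 1.2, $2K_X+(n+1)L$ is not ample. So some irreducible factor $X_1$, of index $\iota$, satisfies $2\iota\ge(n+1)\ell$, where $\ell$ is the degree of $L$ on $X_1$.

If $\ell\ge2$, then $(X,L)=(\mathbb P^n,\mathcal O(2))$, which is listed in (4). Hence $\ell=1$, and $X=X_1\times Y$ with
$$\dim Y\le2\iota-\dim X_1-1 .$$
The spaces $\mathrm{Gr}(k,N)$, $\mathrm{LG}(k,2k)$ and $S_k$ have indices $N$, $k+1$ and $2k-2$. Their dimensions are $k(N-k)$, $k(k+1)/2$ and $k(k-1)/2$. It follows that $X_1$ appears in Table 1. Since $\dim Y>\kappa(X_1)$, we are in the situation of Proposition 7.2 or Proposition 7.4.

In these cases $\dim Y\ge2$. Hence $H^q(Y,L_Y^{-1})=0$ and $H^q(X_1,\mathcal O(-1))=0$ for $q\le1$. The Künneth formula gives $H^1(X,T_X\otimes L^{-1})=0$. So the vector field on $D$ extends to $X$, and $D$ has positive-dimensional stabilizer. This contradicts the two propositions. $\square$

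Corollary 1.4 is the case of Theorem 1.3 in which every factor is a projective space.
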